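\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Trg}{\mathrm{Tr}\,g}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\types}{\mathcal{S}}

\begin{document}

\title{Exact solution of spectrally constrained ensembles of connected loopy graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I solve rigorously a family of maximum entropy ensembles of sparse graphs with prescribed degrees and a soft constraint on the adjacency spectrum, in phases that have extensively many short loops and yet do not break up into cliques. The Lagrange parameter is an arbitrary smooth function plus a polynomial of order $\log N$, which pays for isolated loops and suppresses overlapping ones. For any bounded degrees, the generating function, the local limit and the spectrum follow from closed equations for two order parameters. Without the polynomial these reduce to Coolen's replica equations, which are thus exact but describe trees. With it, the triangle density can be tuned up to the close packing of link-disjoint triangles. In regular graphs, loops of all lengths up to any given bound can be controlled at once, with an explicit entropy.
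\end{abstract}

\section{Introduction}

Exact methods for sparse graphs mostly need a topology that is locally a tree, while observed networks tend to be rich in short loops. Coolen \cite{Coolen}, following \cite{Roberts}, proposed to model such networks by constraining degrees and eigenvalues. He derived order parameter equations with imaginary replicas, but could not reconcile them with simulations, in which the graphs shed small dense components.

Later work located the obstacle. In regular graphs a fixed Lagrange parameter changes the spectrum only at order $1/N$ \cite{AC1}. Scaling it with $\log N$ gives finite loop densities when all degrees equal two \cite{ABFC}, but for larger degrees a triangle bias shatters the graphs into cliques \cite{AC1,AC2}. For regular graphs conditioned on extensively many triangles, this shattering was proved in \cite{HLM}, where the entropy was found to order $N\log N$. Clustering without degeneracy has been obtained by fixing the triangles at each node \cite{Newman,Miller}, or with weights that are not spectral \cite{CHH,ACE}. To my knowledge, no spectral ensemble with degrees above two has been solved in a phase that is both loopy and connected.

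Here I construct such phases and solve them to order $N$. Theorem~\ref{main} treats triangles, with arbitrary bounded degrees and an arbitrary smooth spectral bias. Theorem~\ref{explicit} is an explicit case. Theorem~\ref{all} treats loops of all lengths in regular graphs. No replicas or symmetry assumptions are used. The proofs adapt the link exposure argument of \cite{HLM}, the counting of neighbourhood types of \cite{BC}, and classical switchings \cite{Wormald}. For tree-like graphs, reweighted cavity equations also appear in \cite{MPC}, and relations between entropy maximisers and cavity fixed points in \cite{CLRY}.

\section{Definitions}

\subsection{The ensembles}

Graphs are simple, on nodes $1,\ldots,N$, with adjacency matrix $\bc$ and eigenvalue density $\varrho(\mu|\bc)$. A loop is a closed path without repeated nodes. The degrees obey $1\le k_i\le K$ and have even sum $2E$. Their empirical distribution tends to $p(k)$, with $p(1)<1$, and sums over $k$ are restricted to $p(k)>0$. As in \cite{Coolen}, graphs have probabilities proportional to the terms of
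\begin{equation}
e^{N\Phi}=\sum_{\bc}e^{N\int d\mu\,\hat\varrho(\mu)\varrho(\mu|\bc)}\prod_i\delta_{k_i,\sum_jc_{ij}} .
\end{equation}
We choose
\begin{equation}
\hat\varrho(\mu)=g(\mu)+\Big[\frac a6\mu^3-\frac b8(\mu^4-\kappa)\Big]\log N,\qquad \kappa=\frac1N\sum_i(2k_i^2-k_i),
\end{equation}
with $g$ any continuously differentiable function. Without loss, $g$ has compact support and $g(0)=0$. A graph with $T$ triangles and $Q$ squares (loops of length four) has ${\rm Tr}\,\bc^3=6T$ and ${\rm Tr}\,\bc^4=8Q+N\kappa$. Its weight is therefore
\[
N^{U}e^{\Trg(\bc)},\qquad U=aT-bQ .
\]

A \emph{cactus} is a graph, possibly infinite, whose only loops are triangles. Its \emph{blocks} are its triangles and its bridges, i.e.\ the links in no triangle. A node in $s$ bridges and $t$ triangles has \emph{type} $(s,t)$ and degree $s+2t$. We consider three regimes, each with a set $\types_k$ of allowed types of degree $k$:
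\begin{center}
\begin{tabular}{lll}
I (tree-like) & $0\le a<1$, \ $b\ge a/3$ & types with $t=0$\\
II (tunable) & $a=1$, \ $b>1/3$ & all types\\
III (saturated) & $a>1$, \ $b>4a/3-1$ & types with $s\le1$
\end{tabular}
\end{center}
We put $T^*=\frac13\sum_i\lfloor k_i/2\rfloor$ and $M=E+\max(a-1,0)\,T^*$.

\subsection{Order parameters}

The \emph{energy} of a set $F$ of links in a graph $G$ is $\Delta=\Trg(G)-\Trg(G\setminus F)$. One link shifts the eigenvalue counting function by at most one, so $|\Delta|\le|F|\int_{-K}^K|g'|$. For polynomial $g$, $\Delta$ depends on a bounded neighbourhood of $F$. Approximating $g'$ by polynomials in $L^1$ shows that $\Delta$ extends to infinite graphs, and is fixed by the $h$-neighbourhood of $F$ up to an error $\epsilon_h$. Throughout, $\epsilon_h$ denotes errors that vanish as $h\to\infty$, uniformly in the graph.

A \emph{branch} is a connected rooted cactus with degrees at most $K$. Rooted graphs carry the topology of local convergence. The order parameters are finite measures $W_1$ and $W_2$ on branches with root degree at most $K-1$ and $K-2$. They describe what hangs at the end of a bridge and at the corner of a triangle.

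Given branches $x_1,\ldots,x_s$ and $y_1,y_1',\ldots,y_t,y_t'$, take a new root, link it to the root of each $x_i$, and form a triangle with the roots of each pair $y_j,y_j'$. Call the result $J$, and let $\Delta$ be the energy of the $s+3t$ new links. Define
\begin{equation}
\Omega_{s,t}=\frac1{s!\,t!\,2^t}\int\prod_{i\le s}W_1(dx_i)\prod_{j\le t}W_2(dy_j)W_2(dy'_j)\,e^{\Delta}\,\delta_J,
\qquad Z_k=\sum_{(s,t)\in\types_k}|\Omega_{s,t}|,
\label{Omega}
\end{equation}
where $|\cdot|$ is total mass, and $\Omega_{s,t}=0$ if an index is negative. A \emph{solution} is a pair $W=(W_1,W_2)$ with all $Z_k>0$ and
\begin{equation}
W_1=\sum_k\frac{p(k)}{Z_k}\sum_{(s,t)\in\types_k}\Omega_{s-1,t},\qquad
W_2=\sum_k\frac{p(k)}{Z_k}\sum_{(s,t)\in\types_k}\Omega_{s,t-1}.
\label{fixed}
\end{equation}
Each solution defines a law on rooted cacti and a number,
\begin{equation}
\nu_W=\sum_k\frac{p(k)}{Z_k}\sum_{(s,t)\in\types_k}\Omega_{s,t},\qquad
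\varphi(W)=\sum_kp(k)\log Z_k-\tau_2-2\tau_3 .
\label{phi}
\end{equation}
Here $\tau_2=\bra s\ket/2$ and $\tau_3=\bra t\ket/3$ are the densities of bridges and triangles under $\nu_W$. Finally, $\Lambda$ denotes the law of a given graph rooted at a uniformly chosen node. It is a random element of a compact space.

\begin{theorem}\label{main}
In each of the three regimes:

(i) solutions exist, $\varphi$ attains its maximum over them, and
\begin{equation}
\Phi=\frac MN\log N+\max_W\varphi(W)+o(1).
\end{equation}

(ii) Every subsequential limit in distribution of $\Lambda$ is almost surely $\nu_W$ for some maximiser $W$. In regimes II and III it has $\tau_3>0$.

(iii) If all $k_i\ge3$, then with probability tending to one a single component contains $N-o(N)$ nodes.
\end{theorem}

If the maximisers share one $\nu_W$, convergence of moments shows that the spectrum tends to the mean spectral measure at its root. The entropy per node, $S=\Phi-\int\!\hat\varrho\varrho$, then obeys $S/\log N\to\frac12\bra k\ket-\tau_3$.

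\section{Calculation of the generating function}

Below, $C$ and $c$ are positive constants that may depend on fixed parameters, but not on $N$.

\subsection{Overlapping loops are rare}

Fix $R\ge3$. The lower neighbours of a node $v$ are its neighbours with smaller index. Call two of them \emph{related} if a path of at most $R-2$ links joins them through nodes below $v$, and divide them into connected classes under this relation. Let $r_R(G)$ be the sum over $v$ of the number of lower neighbours minus the number of classes.

\begin{lemma}\label{expose}
Summing over all graphs $H$ on $N$ nodes with given degrees, at most $K$ and with sum $2m$, we have $\sum_HN^{r_R(H)}\le(CN)^m$.
\end{lemma}
\begin{proof}
Reveal the lower neighbours of $1,2,\ldots,N$ in turn. At each of the at most $2m$ nodes of positive degree, the class sizes can be chosen in $O(1)$ ways. The first member of a class has at most $N$ choices. Each further member can be taken related to an earlier one, and has $O(1)$ choices. So at most $C^mN^{m-r}$ graphs have $r_R=r$. Now sum over $r\le m$.
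\end{proof}

For $R\ge4$, call a node \emph{defective} if it lies on a loop of length $4,\ldots,R$. In regime I, nodes in triangles are also defective. In regime III, so are the nodes in fewer than $\lfloor k_i/2\rfloor$ triangles. Let $D_R$ count the defective nodes, and let $Y$ count the nodes in fewer than $\lfloor k_i/2\rfloor$ triangles.

\begin{lemma}\label{stable}
Every graph obeys $T\le r_3+Q/3$. Graphs with the prescribed degrees also obey
\begin{equation}
3T\le3T^*+4Q-Y,\qquad U\le r_R+M-E-cD_R .
\label{stability}
\end{equation}
\end{lemma}
\begin{proof}
Take a component, with $n$ nodes and $e$ links, of the graph induced on the lower neighbours of $v$. It gives $e$ triangles with highest node $v$, and contributes $n-1$ to $r_3$. If $e\ge n$, then $e\ge3$, and the number of its two-step paths is
\[
\sum_w\binom{d_w}2\ge\sum_w(2d_w-3)=4e-3n\ge3(e-n+1),
\]
where $d_w$ are its degrees. These paths give distinct squares with highest node $v$. Summing proves the first claim.

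In the graph induced on all neighbours of $v$, deleting one link from each two-step path leaves a matching. So $v$ lies in at most $\lfloor k_v/2\rfloor$ triangles plus the number of these paths. Each path gives a square, and each square arises at most four times. This proves the second claim.

In regime I we get $U\le ar_3\le r_R-(1-a)r_R$. The highest node of any loop of length at most $R$ contributes to $r_R$, so $D_R\le Cr_R$. In the other regimes we get
\[
U\le r_R+M-E-(r_R-r_3)-(b+1-\tfrac43a)Q-\tfrac13(a-1)Y .
\]
Given a loop of length $4,\ldots,R$, take a shortest loop of length at least four on a subset of its nodes. If this is not a square, it has no chord. The two neighbours of its highest node $v$ are then related but not adjacent. Either they lie in different classes for $r_3$, so that $v$ contributes to $r_R-r_3$, or $v$ lies on a square. Since degrees are bounded, at most $C(Q+r_R-r_3)$ nodes lie on loops of length $4,\ldots,R$.
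\end{proof}

We also need a standard fact on configuration models.

\begin{lemma}\label{girth}
Let $O(N)$ objects carry boundedly many stubs each. Let the stubs fall into finitely many classes of diverging size, each consisting of two halves that are matched by a uniform random bijection. With probability at least $N^{-C}$ the resulting multigraph has no loop of length at most $R$.
\end{lemma}
\begin{proof}
A short loop through classes of sizes $n_1,\ldots,n_j$ can be placed in $O(\prod n_i)$ ways, each with probability $O(\prod n_i^{-1})$. So at least half of the matchings have at most $C$ short loops. For a link on one of them, pick a link of the same class that is further than $R$ away and on no short loop, and exchange partners. This destroys a short loop and creates none. After at most $C$ exchanges none is left, and each outcome has $N^{O(1)}$ origins.
\end{proof}

We apply this to the incidences between nodes and blocks. Take $n\to\infty$ nodes with even degree sum, a positive fraction having degree above one. In regimes I and II give them only bridges. In regime III give each $\lfloor k_i/2\rfloor$ triangles, except for about $\sqrt n$ nodes that get one fewer, so that the total is divisible by three. With $n_2$ bridges and $n_3$ triangles, we obtain at least $N^{-C}e^{-Cn}(2n_2)!(3n_3)!/(n_2!n_3!)$ graphs without other short loops. As $j!\ge n^je^{-n}$, their weight is at least
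\begin{equation}
N^{M'}(n/N)^{Cn}e^{-Cn-o(N)},
\label{crude}
\end{equation}
where $M'$ is the value of $M$ for these nodes. Taking $n=N$ gives $e^{N\Phi}\ge N^Me^{-CN}$. By Lemmas \ref{expose} and \ref{stable}, the graphs with $D_R\ge\delta N$ have weight at most $N^{M-c\delta N}e^{CN}$. Hence
\begin{equation}
D_R/N\to0\quad\mbox{in probability, for every }R.
\label{few}
\end{equation}

\subsection{The weight of the graphs near a solution}

We start with two identities. Let a law on rooted cacti have the form $\sum\lambda_{s,t}\Omega_{s,t}$. Select a bridge at the root, or a triangle at the root with an order for its other nodes, and record the branches attached to this block. Energies add when links are inserted in stages. The expected counting measures of these selections are therefore
\begin{equation}
e^\Delta\Big(\sum\lambda_{s,t}\Omega_{s-1,t}\Big)\otimes W_1,\qquad
e^\Delta\Big(\sum\lambda_{s,t}\Omega_{s,t-1}\Big)\otimes W_2\otimes W_2,
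\label{mark}
\end{equation}
with $\Delta$ the energy of the block. For $\nu_W$ they are the symmetric measures $e^\Delta W_1^{\otimes2}$ and $e^\Delta W_2^{\otimes3}$.

Next, let $G$ have no loops of length $4,\ldots,R$, with $R\ge2h+4$. Write $\ell_B\in\{2,3\}$ for the number of nodes of a block $B$, $\Delta_B$ for its energy, and $\Delta_v$ for the energy of all blocks at $v$. Then
\begin{equation}
\Trg(G)=\sum_v\Delta_v-\sum_B(\ell_B-1)\Delta_B+O(N\epsilon_h).
\label{energy}
\end{equation}
Indeed, for $g=\mu^n$ with $1\le n\le h$, a closed walk is counted by $\Delta_B$ if it uses $B$, and by $\Delta_v$ if it uses a block containing $v$. The blocks that it uses form a connected cactus with $1+\sum(\ell_B-1)$ nodes, so in total it is counted once. Polynomial approximation gives (\ref{energy}).

\begin{lemma}\label{count}
Let $W$ be a solution and $\eta>0$. For large $N$ we have $e^{N\Phi}\ge N^Me^{N(\varphi(W)-\eta)}$. Moreover, there are $R$, $\delta>0$ and a neighbourhood of $\nu_W$ such that the graphs with $D_R\le\delta N$ and $\Lambda$ in this neighbourhood have weight at most $N^Me^{N(\varphi(W)+\eta)}$.
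\end{lemma}
\begin{proof}
Fix a large $h$ and $R\ge2h+4$, and first consider graphs without loops of length $4,\ldots,R$. An \emph{ordering} lists the nodes of each block, the bridges at each node, and the triangles at each node. A graph with $n_2$ bridges and $n_3$ triangles has $2^{n_2}6^{n_3}\prod_vs_v!t_v!$ orderings.

The \emph{colour} of $v$ in a block $B$ is the $h$-ball around $v$ in $G\setminus B$. The \emph{label} of a block is the list of its colours. The \emph{pattern} of a node lists the labels of its blocks and its own position in each. It is determined by these positions and the colours of the neighbours.

Under $\nu_W$ with a uniform ordering, let $\psi$ be the law of the root's pattern and $q_\beta$ the density of blocks with label $\beta$. Write $W(\cdot)$ for the mass of a colour, under $W_1$ for a bridge and $W_2$ for a triangle, and $w_\beta$ for the product of these masses over $\beta$. From (\ref{Omega}) and (\ref{mark}),
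\begin{equation}
\psi=\frac{p(k)\,e^{\Delta_v+O(\epsilon_h)}}{Z_k\,s!\,t!\,2^s6^t}\prod_{u\sim v}W(\mbox{colour of }u),\qquad
q_\beta=\frac{w_\beta\,e^{\Delta_B+O(\epsilon_h)}}{\ell_\beta!}.
\label{patterns}
\end{equation}
By the symmetry noted after (\ref{mark}), each position of $\beta$ occurs in the patterns with the same density $q_\beta$.

An ordered graph is specified by assigning patterns to nodes and grouping the stubs of each label into blocks. With pattern frequencies $\psi'$ and $n_\beta$ blocks of label $\beta$, the number of choices is
\begin{equation}
e^{N\HH(\psi')+o(N)}\prod_\beta(n_\beta!)^{\ell_\beta-1},
\label{choices}
\end{equation}
where $\HH$ is the entropy of the pattern given the prescribed degree. Each colour in a block is seen by $\ell_\beta-1$ neighbours, so (\ref{patterns}) gives, up to $O(\epsilon_h)$,
\begin{align*}
\HH(\psi)&=\sum_kp(k)\log Z_k+\bra\log s!t!\ket+2\tau_2\log2+3\tau_3\log6\\
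&\quad-\sum_\beta(\ell_\beta-1)q_\beta\log w_\beta-\bra\Delta_v\ket,\\
\sum_\beta(\ell_\beta-1)q_\beta(\log q_\beta-1)&=\sum_\beta(\ell_\beta-1)q_\beta(\log w_\beta+\Delta_B)-\tau_2(1+\log2)-2\tau_3(1+\log6).
\end{align*}
Add these, subtract the term $\bra\log s!t!\ket+\tau_2\log2+\tau_3\log6$ for the orderings, and add the energy (\ref{energy}). Only $\varphi(W)$ remains. By Stirling's formula and continuity, (\ref{choices}) times $e^{\Trg}$, divided by the number of orderings, thus equals
\begin{equation}
N^{n_2+2n_3}e^{N(\varphi(W)+\mbox{\scriptsize error})},
\label{value}
\end{equation}
with an error that is small when $h$ is large and $\psi'$ is close to $\psi$.

\emph{Upper bound.} Let $H$ consist of the links of $G$ on loops of length $4,\ldots,R$, and of the triangles containing such links. In regime I include all triangles. Then $H$ has $m\le C\delta N$ links, and $G'=G\setminus H$ has no loops of length $4,\ldots,R$. Triangles that share a link belong to $H$. So every triangle lies in $H$ or in $G'$, and every square lies in $H$. The first two inequalities of Lemma \ref{stable}, applied to $H$ and $G$ respectively, give
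\[
U(G)\le T(G')+r_R(H)+M-E .
\]
Also $\Trg(G)=\Trg(G')+O(m)$. As $G'$ fixes the degrees of $H$, Lemma \ref{expose} bounds the sum of $N^{r_R(H)}$ by $(CN)^m$.

By Chebyshev's inequality, at least half of the orderings of $G'$ have frequencies close to $\psi$. There are polynomially many frequency vectors, so (\ref{value}) bounds the sum over $G'$. The total power of $N$ is $n_2+3n_3+m+M-E=M$.

\emph{Lower bound.} That all positions of a label occur equally often is a homogeneous integer linear condition on the pattern counts, and $\psi$ satisfies it. By rational approximation it has integer solutions arbitrarily close to $(1-\delta)N\psi$, relative to $N$, with the same support. Assign these patterns to a fixed set of nodes of the right degrees.

By Lemma \ref{girth}, a fraction $N^{-C}$ of the groupings gives simple graphs whose only loops of length at most $R$ are the intended triangles. Their true colours are the assigned ones. This follows by induction on the radius, because both are assembled in the same way from the colours of the neighbours. Distinct choices thus give distinct ordered graphs, and (\ref{value}) applies. All types are allowed ones, so $n_2+2n_3+an_3$ is the share of $M$ of these nodes. The remaining nodes, of order $\delta N$ in number, have even degree sum. Equip them with separate graphs using (\ref{crude}), and take $\delta$ small.
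\end{proof}

\subsection{Typical graphs solve the order parameter equations}

Pass to a subsequence along which $\Lambda$ converges in distribution to a random law $\nu$. By (\ref{few}), $\nu$ is almost surely carried by cacti with allowed types.

For a finite connected cactus $F$, consider the embeddings that send a chosen node to the root and blocks onto blocks. Deleting the links of $F$ leaves a branch at each of its nodes. Let $m_F$ be the $\nu$-expected counting measure of these tuples of branches, multiplied by $e^{-\Delta}$, with $\Delta$ the energy of $F$. For disconnected $F$, let $m_F$ be the product over components.

\begin{lemma}\label{balance}
Let $F$ and $F'$ be finite cacti on the same nodes, with the same degree at each node. Unless $a=1$, let them also have equally many triangles. Then $m_F=m_{F'}$ almost surely.
\end{lemma}
\begin{proof}
Let $f$ be a function of the branches that depends on a bounded radius, and let $R$ be large. Call an embedding of $F$ in a finite graph $G$ \emph{free} if, in the graph $G_0$ left by deleting its links, the $R$-balls around its nodes are disjoint cacti. With $n(F)$ the number of components, put $X_F=N^{-n(F)}\sum fe^{-\Delta}$, summed over free embeddings. All but a fraction $O(1/N)$ of the placements keep the components far apart. So $(\Lambda,X_F)$ tends to $(\nu,m_F(f))$, up to an error $\epsilon_R$ in the second entry.

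Replacing the links of $F$ by those of $F'$ is a bijection between pairs of a graph and a free embedding. It preserves the degrees and $G_0$. The weight of $G$, times $N^{-n(F)}e^{-\Delta}$, equals the weight of $G_0$ times $N^{aT(F)-n(F)}$. In a cactus, $T(F)-n(F)$ is the number of links minus the number of nodes. This power of $N$ is therefore the same for $F$ and $F'$.

The replacement changes $\Lambda$ by $o(1)$. Hence the ensemble average of $\Theta(\Lambda)(X_F-X_{F'})$ tends to zero for every continuous $\Theta$. Letting $N$ and then $R$ diverge shows that $\Theta(\nu)[m_F(f)-m_{F'}(f)]$ has mean zero. Countably many $\Theta$ and $f$ suffice to conclude.
\end{proof}

Apply the lemma to two disjoint links, exchanging one end of each, and to two disjoint triangles, exchanging one corner of each. In both cases one coordinate is found to be independent of the others. By symmetry, $m_{\rm link}=W_1^{\otimes2}$ and $m_{\rm triangle}=W_2^{\otimes3}$ for finite measures $W_1,W_2$, which may be zero.

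Let $S_{s,t}$ consist of $s$ links and $t$ triangles with a common centre. Exchange each outer node in turn with a node of a separate link or triangle. This shows that $m_{S_{s,t}}$, restricted to the case where the branch at the centre is a single node, equals $\lambda_{s,t}W_1^{\otimes s}\otimes W_2^{\otimes2t}$ for a constant $\lambda_{s,t}$. A root of type $(s,t)$ admits $s!t!2^t$ embeddings, so
\begin{equation}
\nu=\sum_{s,t}\lambda_{s,t}\Omega_{s,t}.
\label{star}
\end{equation}

In regime I we have $W_2=0$, and in regime III we have $W_2\ne0$. In both there is one allowed type per degree. In regime II, compare three two-step paths with one triangle and three links. If $W_2$ vanished, no node would have a triangle or two bridges, contradicting $p(1)<1$. So $W_2\neq0$. If $W_1=0$, there is again one type per degree. Otherwise, compare three copies of $S_{s,t}$ and three links with three copies of $S_{s+2,t-1}$ and two triangles. This gives $\lambda_{s,t}^3=\lambda_{s+2,t-1}^3$.

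In all cases, then, (\ref{star}) has one constant per degree, and normalisation makes it $p(k)/Z_k$. Comparing (\ref{mark}) with $m_{\rm link}$ and $m_{\rm triangle}$ gives each equation in (\ref{fixed}), provided its left side is nonzero. The second equation is trivial in regime I. If $W_1=0$, all $k$ are even, and every term on the right of the first equation vanishes too. Thus $\nu=\nu_W$ almost surely, for a solution $W$, and $\tau_3>0$ in regimes II and III.

Now take any such $\nu_W$ in the support of the law of $\nu$. Each of its neighbourhoods has probability bounded below along the subsequence. Lemma \ref{count} and (\ref{few}) give, along that subsequence,
\[
\limsup\Big(\Phi-\frac MN\log N\Big)\le\varphi(W)\le\sup_{W'}\varphi(W')\le\liminf\Big(\Phi-\frac MN\log N\Big).
\]
Every sequence of sizes has such a subsequence. This proves parts (i) and (ii) of Theorem~\ref{main}.

\subsection{Connectivity}

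Let all $k_i\ge3$, so that each node lies in at least two blocks. We first show that a limit $\nu_W$ is ergodic. Let $f$ be bounded and invariant under moving the root. Start from a block with branches $x_1,x_2,\ldots$, and walk from block to node to block, uniformly but without reversing. This chain is doubly stochastic, hence stationary, since $\nu_W$ is unimodular.

Approximate $f$ in $L^1$ by a local function, and evaluate the latter after many steps into $x_1$. It follows that $f$ is almost surely a function of $x_1$ alone. Likewise it is a function of $x_2$ alone. The law of the branches is equivalent to a product measure, so $f$ is constant on bridges and constant on triangles. If both occur, some nodes lie in both, and the constants agree. By \cite[Theorem 4.7]{AL}, an ergodic unimodular law is not a mixture of two different unimodular laws.

Suppose that, with probability bounded below along a subsequence, a union of components holds a fraction $\omega\in[\epsilon,1-\epsilon]$ of the nodes. Along a further subsequence the local laws of this union and its complement converge jointly. By ergodicity both limits equal the same $\nu_W$. Near a point in the support of this joint limit, repeat the upper bound of Lemma~\ref{count} while recording the side of each node. With $\HH_2$ the binary entropy, (\ref{choices}) is multiplied by
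\[
e^{N\HH_2(\omega)(1-\tau_2-2\tau_3)},\qquad\mbox{where }\ \tau_2+2\tau_3=\bra s/2+2t/3\ket\ge7/6 .
\]
These graphs thus have exponentially small probability, a contradiction. For $\epsilon<1/3$, such a union exists whenever the largest component has fewer than $(1-\epsilon)N$ nodes. This proves part (iii). \qed

\section{Propagation of Green functions}

The theory closes on functions, as in \cite{Coolen}. To a branch with root $o$ attach $x(\zeta)=1/[(\bc-\zeta)^{-1}]_{oo}$, for ${\rm Im}\,\zeta>0$. The Schur complement formula turns the joining operation into
\begin{equation}
x=-\zeta-\sum_{i\le s}\frac1{x_i}-\sum_{j\le t}\frac{y_j+y_j'-2}{y_jy_j'-1},
\label{recursion}
\end{equation}
the recursion for links and triangles that underlies \cite{NewmanSpectra}. For a finite branch, $-\pi^{-1}{\rm Arg}\,x(\mu+i0)$ is the difference between the eigenvalue counting functions with and without the root. Inserting a root, and linking two roots, therefore multiply $e^{\Trg}$ by
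\begin{equation}
\A[x]=\lim_{\varepsilon\downarrow0}e^{\frac1\pi\int d\mu\,g'(\mu)\,{\rm Arg}\,x(\mu+i\varepsilon)},\qquad
\BB[y,y']=\frac{\A[y-1/y']}{\A[y]}
\end{equation}
respectively. A positive $\varepsilon$ amounts to smoothing $g'$ with the Poisson kernel. The limit is thus uniform over branches, and the formulae extend to infinite ones.

Hence (\ref{Omega})--(\ref{phi}) hold for measures on functions, with $J$ given by (\ref{recursion}) and
\[
e^\Delta=\A[x]\prod_{j\le t}\BB[y_j,y_j'] .
\]
Conversely, a solution on such functions defines a branching process, by conditioning the inputs of (\ref{recursion}) on its output. For large ${\rm Im}\,\zeta$ the recursion contracts, so each function is the inverse Green function of the branch grown from it. This gives a solution on branches with the same $\varphi$. The spectrum of $\nu_W$ is the weak limit
\begin{equation}
\varrho(\mu)=\frac1\pi\lim_{\varepsilon\downarrow0}{\rm Im}\int\frac{\nu_W(dx)}{x(\mu+i\varepsilon)} .
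\end{equation}

\section{Interpretation and simple tests of the theory}

\subsection{Locally tree-like graphs}

Take $a=b=0$, and write $W_1=\bra k\ket^{1/2}\mathcal C\mathcal W$ with $\mathcal W$ normalised. Let $\mathcal F_k$ be the law of (\ref{recursion}) with $t=0$ and $k$ independent inputs from $\mathcal W$. Then (\ref{fixed}) reads
\begin{equation}
\mathcal W=\frac1{\mathcal C^2}\sum_k\frac{kp(k)}{\bra k\ket}\frac{\A\,\mathcal F_{k-1}}{\int\A\,d\mathcal F_k}.
\end{equation}
This is the reflection symmetric equation of \cite{Coolen}, and Theorem \ref{main} reproduces its generating function. That theory is therefore exact for bounded degrees and fixed smooth $\hat\varrho$, provided one selects the solution with the largest $\varphi$. Its acceptance probabilities only redistribute the degrees within trees. This is why it cannot show the cliques seen in simulations. For regular graphs it gives the Kesten--McKay law for every $g$, as found in \cite{AC1}.

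\subsection{A tunable density of triangles}

\begin{theorem}\label{explicit}
In regime II let $g=\frac16\mu^3\log z$ on $[-K,K]$, with $z>0$. Put $z_c=\bra k\ket$ if $p$ is carried by even degrees, and $z_c=\infty$ otherwise. The local limit is that of the Newman--Miller model \cite{Newman,Miller}. For $z<z_c$ the types of each degree have probabilities proportional to $\xi^t/(s!t!)$, with $\xi$ the unique positive root of
\begin{equation}
z=2\xi^3\bra s\ket^3/\bra t\ket^2 .
\label{fugacity}
\end{equation}
On this range $\tau_3$ increases continuously from $0$ to $\frac13\bra\lfloor k/2\rfloor\ket$. For $z\ge z_c$ all but $o(N)$ links lie in triangles.
\end{theorem}
\begin{proof}
Here $e^\Delta=z^t$. With $w=|W_1|$, $v=|W_2|$ and $u=zv^2/2$ we have $|\Omega_{s,t}|=w^su^t/(s!t!)$. The masses determine the measures, which are those of the Newman--Miller branching process. For $w>0$, (\ref{fixed}) reduces to $w^2=\bra s\ket$ and $uv=\bra t\ket$. With $\xi=u/w^2$, this is equivalent to (\ref{fugacity}).

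The polynomial $\sum_t\xi^t/((k-2t)!t!)$ is a transformed Hermite polynomial, with real negative zeros. Given $k$, the variable $t$ is thus a sum of $\lfloor k/2\rfloor$ independent Bernoulli variables. Put $n=\bra\lfloor k/2\rfloor\ket$ and $q=\bra t\ket/n\in(0,1)$. The mean conditional variance $V=d\bra t\ket/d\log\xi>0$ obeys $V\le nq(1-q)$ by concavity. Also $\bra s\ket\ge2n(1-q)$. So
\[
\frac{d\log z}{d\log\xi}=3-\frac{6V}{\bra s\ket}-\frac{2V}{\bra t\ket}\ge1-q>0 .
\]
As $\xi\to0$ we have $z\to0$. As $\xi\to\infty$, $z$ diverges if an odd degree occurs. Otherwise $\xi\bra s\ket$ and $\bra t\ket$ both tend to $\bra k\ket/2$, so $z\to\bra k\ket$.

Solutions with $w=0$ require even degrees. There is then one for each $z$, with $zv^3=\bra k\ket$, and the two families meet at $z_c$. On both, $\varphi=\sum_kp(k)\log Z_k-w^2/2-zv^3/3$ is stationary in $(w,v)$, so $d\varphi/d\log z=\tau_3$. The family with $w>0$ has the smaller $\tau_3$, and hence the larger $\varphi$ below $z_c$.
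\end{proof}

For small $z$ we get $\tau_3\simeq\frac z6(\bra k^2\ket/\bra k\ket-1)^3$, the dilute formula of \cite{AC2}. For $k=2$ we get $3\tau_3=\min(z/2,1)$, the transition of \cite{ABFC}. This continuous transition is now seen to occur for all even degree distributions, also when the graph stays connected. For $k=3$,
\begin{equation}
z=\frac34\tau_3\Big(\frac{1-2\tau_3}{1-3\tau_3}\Big)^3 .
\label{cubic}
\end{equation}

\subsection{The threshold $b=1/3$ is sharp}

Let $a=1$, $b<1/3$, and $p(k)>0$ for some $k\ge3$. Divide $4\delta N$ nodes of that degree into cliques of size four, which can be done in $N^{3\delta N}e^{O(N)}$ ways. By Lemma \ref{girth}, there are $N^{E-6\delta N}e^{O(N)}$ completions without further triangles or squares. Each clique has $U=4-3b$, so $e^{N\Phi}\ge N^{E+(1-3b)\delta N}e^{-CN}$.

By Lemmas \ref{expose} and \ref{stable}, the graphs with $Q\le\delta N$ have weight at most $N^{E+(1/3-b)\delta N}e^{CN}$. Typical graphs therefore have extensively many squares, and the conclusions of regime II fail.

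\section{Loops of all lengths}

\subsection{The ensemble and its solution}

Let the graphs be $k$-regular with $k\ge3$, and fix $L\ge3$. A \emph{prime} is a cyclically non-backtracking closed walk that is not a repetition of a shorter one, taken up to starting point and direction. Let $P_\ell$ count the primes of length $\ell$. The Ihara--Bass formula \cite{Bass} states that
\[
\sum_{j|\ell}2jP_j=\sum_{i}\big[\xi_+^\ell(\mu_i)+\xi_-^\ell(\mu_i)\big]+\tfrac12(k-2)N[1+(-1)^\ell],
\]
where $\mu_i$ are the eigenvalues and $\xi_\pm(\mu)$ solve $\xi^2-\mu\xi+k-1=0$. So $P_\ell={\rm Tr}\,\chi_\ell(\bc)$ for a polynomial $\chi_\ell$ of degree $\ell$. Prescribing $P_3,\ldots,P_{2L}$ is the same as prescribing the first $2L$ spectral moments. We choose
\begin{equation}
\hat\varrho=\sum_{\ell=3}^L(\log N+\theta_\ell)\chi_\ell-b\log N\sum_{\ell=L+1}^{2L}\chi_\ell .
\label{ensembleL}
\end{equation}
For loop densities $\tau=(\tau_3,\ldots,\tau_L)$ define
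\begin{gather*}
v_\ell=\ell(k-1)^{\lfloor(L-\ell)/2\rfloor},\qquad e_\ell=\ell(k-1)^{\lceil(L-\ell)/2\rceil},\qquad\lambda_\ell=(k-1)^\ell/2\ell,\\
\alpha=1-\sum v_\ell\tau_\ell,\qquad\beta=\frac k2-\sum e_\ell\tau_\ell,\qquad\gamma=k-\sum(v_\ell+e_\ell)\tau_\ell .
\end{gather*}
On the compact set $\mathcal D$ where all $\tau_\ell$, $\alpha$ and $\beta$ are nonnegative, put
\begin{equation}
\sigma(\tau)=\frac k2(\log k-1)-\log k!+\gamma\log\frac\gamma k-\alpha\log\alpha-\beta\log\frac{2\beta}k-\sum_\ell\tau_\ell\Big(\log\frac{\tau_\ell}{\lambda_\ell}-1\Big).
\end{equation}

\begin{theorem}\label{all}
(i) Let $n_\ell/N\to\tau_\ell$, with $\tau$ in the interior of $\mathcal D$. The number of $k$-regular graphs with $P_\ell=n_\ell$ for $3\le\ell\le L$, and $P_\ell=0$ for $L<\ell\le2L$, is
\[
N^{E-\sum n_\ell}\,e^{N\sigma(\tau)+o(N)} .
\]

(ii) For $b\ge b_0(k,L)$ and any $\theta$, the ensemble (\ref{ensembleL}) has
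\[
\Phi=\frac k2\log N+\max_{\tau\in\mathcal D}[\sigma(\tau)+\theta\cdot\tau]+o(1).
\]
The loop densities concentrate on the maximisers, and with probability tending to one a single component contains $N-o(N)$ nodes. If the maximiser is unique, the local law and the spectrum converge.

(iii) Every $\tau$ with sufficiently small positive entries is the unique maximiser for
\begin{equation}
e^{\theta_\ell}=\frac{\tau_\ell}{\lambda_\ell}\Big(\frac\gamma{k\alpha}\Big)^{v_\ell}\Big(\frac\gamma{2\beta}\Big)^{e_\ell}.
\label{inverse}
\end{equation}
\end{theorem}

For $k=L=3$, equation (\ref{inverse}) coincides with (\ref{cubic}), which was derived by a different route.

\subsection{Derivation}

Call a prime \emph{short} if its length is at most $L$, and \emph{bad} if its length lies in $(L,2L]$. Let $P_{\rm bad}$ count the bad primes. The \emph{corona} of a short loop of length $\ell$ is its neighbourhood of radius $L-\ell$ in the incidence graph of nodes and links. If it contains no second loop, it has $v_\ell$ nodes, $e_\ell$ links and $v_\ell+e_\ell$ incidences. Two coronas meet exactly when their loops have distance $d$ with $\ell+\ell'+2d\le2L$.

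\emph{Geometry.} Suppose a non-backtracking walk of length at most $2L-\ell$ starts and ends on a short loop, avoids its links, and uses some link exactly once. Close the walk with between $1$ and $\ell$ steps along the loop, and insert further full turns. The results are primes, whose lengths start at no more than $2L$ and grow in steps of $\ell\le L$. One of them is bad.

Such a walk exists if the corona contains a second loop: follow two shortest paths to an incidence outside a breadth-first forest. It also exists if the corona meets that of another short loop. For $d\ge1$, go to the other loop, round it and back. For $d=0$, use a segment of the other loop between consecutive visits to the first. Finally, a short prime that is not a loop contains two loops whose coronas meet, so it meets a bad prime.

Call a short prime \emph{isolated} if it is further than $L$ from all bad primes. By the above, isolated primes are loops. Their coronas contain no second loop, are mutually disjoint, and meet no other short or bad prime. At most $CP_{\rm bad}$ short primes are not isolated. Each isolated loop contributes to $r_L$ at its highest node. For $b\ge C+1$, every graph with degrees at most $k$ thus obeys
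\begin{equation}
U:=\sum_{\ell\le L}P_\ell-bP_{\rm bad}\le r_L-P_{\rm bad}.
\label{stableL}
\end{equation}

\emph{Counting.} Give each node $k$ labelled stubs and each of $E$ labelled links two labelled ends. A graph corresponds to $k!^NE!2^E$ bijections between stubs and ends. A corona with its free stubs or ends has $2\ell(k-2)!^\ell(k-1)!^{v_\ell-\ell}$ automorphisms. Choosing $n_\ell=N\tau_\ell$ disjoint coronas leaves $N\alpha$ nodes, $N\beta$ links, and $N\gamma$ stubs to be matched. We call the coronas and the remaining nodes and links \emph{pieces}. The resulting count is
\begin{equation}
\frac{N!\,(N\gamma)!}{k!^N2^E(N\alpha)!(N\beta)!}\prod_\ell\frac{(\lambda_\ell k^{v_\ell}2^{e_\ell})^{n_\ell}}{n_\ell!}=N^{E-\sum n_\ell}e^{N\sigma(\tau)+o(N)} .
\label{coronas}
\end{equation}
This is an upper bound in (i), because all short primes are then isolated. By Lemma \ref{girth}, a fraction $N^{-C}$ of the matchings of the pieces creates no further loop of length at most $2L$. In these graphs a prime of length at most $2L$ is one of the chosen loops, since one that runs through two of them has length at least $\ell+\ell'+2d>2L$. This proves (i), and the lower bound in (ii).

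\emph{Upper bound in (ii).} By (\ref{stableL}) and Lemma \ref{expose}, $P_{\rm bad}/N\to0$ in probability. Let $H$ be the union of the bad primes and the short primes that are not isolated, with $m\le CP_{\rm bad}$ links. With $n_\ell$ now counting isolated loops, $U(G)=\sum n_\ell+U(H)$, and $U(H)\le r_L(H)$.

Suppose $m\le\delta N$. The degrees of $H$ can be chosen in $e^{\eta N}$ ways, where $\eta\to0$ as $\delta\to0$. For each choice, the sum of $N^{U(H)}$ is at most $(CN)^m$. The graph $G\setminus H$ contains all isolated coronas. It is counted as in (\ref{coronas}), with $m$ fewer links and $2m$ fewer stubs, which multiplies the result by at most $N^{-m}e^{\eta N}$. The weight at densities $\tau$ is therefore at most $N^Ee^{N(\sigma(\tau)+\theta\cdot\tau+C\eta+o(1))}$. This gives $\Phi$ and the concentration.

\emph{Structure.} By this bound, events that are exponentially rare among matchings of the pieces are also rare in the ensemble. Exchanging two partners changes the count of any neighbourhood type by $O(1)$. Azuma's inequality for random matchings \cite{Wormald} then makes the local statistics concentrate exponentially. Their limit is the tree of pieces in which each stub or end is attached to an independent, uniformly chosen partner.

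For connectivity, let there be $N\rho_j$ pieces of kind $j$, each with $d_j$ free stubs or ends. The expected number of unions of components holding fractions $f_j$ of the pieces, and a fraction $f$ of the stubs, is
\[
e^{N[\sum_j\rho_j\HH_2(f_j)-\gamma\HH_2(f)+o(1)]}.
\]
By concavity, $\gamma\HH_2(f)\ge\frac12\sum_jd_j\rho_j\HH_2(f_j)$, with equality only if $f_j=f$ whenever $\rho_j>0$. We have $d_j=2$ for links and $d_j\ge3$ otherwise. So the exponent is negative for $0<f<1$, uniformly on compact sets. Restoring the $o(N)$ links of $H$ affects neither conclusion.

\emph{Proof of (iii).} Equation (\ref{inverse}) says that $\theta=-\nabla\sigma(\tau)$. The function $\sigma+\sum\tau_\ell\log\tau_\ell$ is bounded on $\mathcal D$ and smooth near zero. For small $\tau$ and all $\tau'\in\mathcal D$, therefore,
\[
\sigma(\tau')-\sigma(\tau)+\theta\cdot(\tau'-\tau)\le C|\tau'-\tau|^2-\sum_\ell\Big(\tau'_\ell\log\frac{\tau'_\ell}{\tau_\ell}-\tau'_\ell+\tau_\ell\Big).
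\]
The sum is at least $\sum_\ell(\tau_\ell'-\tau_\ell)^2/(2\max(\tau_\ell,\tau_\ell'))$. It dominates when $\tau'\ne\tau$ and both lie in a small fixed neighbourhood of zero. For $\tau'$ outside that neighbourhood, it diverges uniformly as $\tau\to0$. \qed

\section{Present state and next steps}

Spectral constraints can produce graphs that are connected and extensively loopy, and such ensembles can be solved exactly. Each wanted loop needs a factor $N$, and its overlaps must be penalised through longer closed paths.

Several questions remain. The degrees here are bounded, and typical loops share no links, so lattice-like phases are not covered. Theorem \ref{all} shows that prescribed densities are realised only when they are small. For general $g$, I have not shown that the maximiser in Theorem \ref{main} is unique. Spin systems on these graphs are not treated, but the local limits are trees of bounded pieces, which makes them natural candidates for the cavity method.

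\end{document}
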